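\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Sh}{\mathcal S}
\newcommand{\pp}{\mathbf p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Haar shifts of bounded complexity]{Recovering Calder\'on--Zygmund Operators from Haar Shifts of Bounded Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
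A bounded Calder\'on--Zygmund operator on $\R^d$ whose kernel has smoothness $s>2d$ is, up to a
constant factor, an average of Haar shifts of one fixed complexity and of paraproducts. Neither
convolution structure nor parity is assumed. The exponent $2d$ cannot be lowered in any dimension.
On the line the statement fails at $s=2$, already for an even convolution kernel.
\end{abstract}

\maketitle

\section{Introduction.}

We ask which singular integrals are averages of Haar shifts of \emph{bounded} complexity.
Theorem~\ref{t.main} shows that, apart from paraproducts, all Calder\'on--Zygmund operators on
$\R^d$ with more than $2d$ derivatives of the kernel are such averages. Theorem~\ref{t.sharp} shows
that $2d$ is the right threshold.

Expansions of singular integrals in dyadic model operators were introduced by Figiel \cite{F}.
Averages of bounded complexity were found for the Hilbert transform by Petermichl \cite{P}, for the
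Beurling transform by Dragi\v cevi\'c and Volberg \cite{DV}, and for the Riesz transforms by
Petermichl, Treil and Volberg \cite{PTV}. Vagharshakyan \cite{V} obtained them for all odd
convolution kernels on the line such that $K$ and $K'$ vanish at infinity and $x^3K''$ is bounded.
To our knowledge this is the most general result of the kind so far. The representation theorem of
Hyt\"onen \cite{H12} covers all Calder\'on--Zygmund operators, but it is an infinite series over
all complexities, and so are its refinements \cite{GH,HL}.

An estimate for shifts survives the summation of such a series only if it grows slowly with the
complexity. Theorem~\ref{t.main} puts no restriction on the growth. Here is an example, in which
$T^*$ is the transpose of $T$ and $\beta_{p,X}$ is the UMD constant of a Banach space $X$.

\begin{corollary}\label{c.umd}
Let $T$ be as in Theorem~\ref{t.main}, with $T^*=T$ and $T1=0$. Then
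$\|T\|_{L^p(\R^d;X)\to L^p(\R^d;X)}\le C_T\,\beta_{p,X}$ for every UMD space $X$ and $1<p<\infty$.
\end{corollary}

Pott and Stoica \cite{PS} proved this on the line, under a weaker smoothness assumption. Certain
even multipliers were treated in \cite{GMS}. For the Hilbert transform the linear bound is false
\cite{LvN}.

\section{Formulation of the Result.}

For $\omega=(r,R,\beta)\in[1,2)\times O(d)\times(\{0,1\}^d)^{\Z}$ consider the grid of cubes
\[
\D_\omega=\Bigl\{rR\Bigl(2^n\bigl([0,1)^d+\nu\bigr)+\sum_{i<n}2^i\beta_i\Bigr)\Bigr\}_{n\in\Z,\ \nu\in\Z^d}.
\]
The expectation $\E$ refers to $dr/(r\log2)$, the Haar probability $dR$, and the uniform measure in
$\beta$. On the line these are the random grids of \cite{H08,V}.

A \emph{block of complexity $k$} on a cube $Q$ is a function $a_Q$, supported on $Q\times Q$ and
bounded by $|Q|^{-1}$, that is constant on $P\times P'$ whenever $P,P'$ are dyadic subcubes of $Q$
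of side $2^{-k}\ell(Q)$. A \emph{Haar shift of complexity $k$} is an operator
\[
Sf=\sum_{Q\in\D_\omega}\int a_Q(\cdot,y)f(y)\,dy,\qquad \int a_Q\,dx=\int a_Q\,dy=0,
\]
made of such blocks. Splitting the scales modulo $k$ and using orthogonality gives $\|S\|\le k$ on
$L^2$. A \emph{paraproduct} is an operator $\Pi f=\sum_Q\lambda_Q\la f\ra_Qh_Q$, where $h_Q$ is a
Haar function and $\sum_{Q\subset Q_0}|\lambda_Q|^2\le|Q_0|$ for all $Q_0$ in the grid.

Write $z=(x,y)$, $w=x-y$ and $\M=\{z:w\ne0\}$. For $s=n+\alpha$ with $n$ an integer and
$0\le\alpha<1$, let $\|K\|_s$ be the least $C$ such that
\[
|\nabla^jK(z)|\le C|w|^{-d-j}\quad(j\le n),\qquad
|\nabla^nK(z)-\nabla^nK(z')|\le C|z-z'|^\alpha|w|^{-d-s}\quad(|z-z'|\le\tfrac14|w|).
\]
Derivatives are taken in the weak sense on $\M$. All pairings are bilinear.

\begin{theorem}\label{t.main}
Let $d\ge1$ and $s>2d$. There are $k$ and $C$, depending only on $d$ and $s$, with the following
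property. If $T$ is bounded on $L^2(\R^d)$ and its kernel satisfies $\|K\|_s<\infty$, then
\begin{equation}\label{e.main}
T=C\bigl(\|T\|+\|K\|_s\bigr)\,\E\bigl(S_\omega+\Pi_\omega+\widetilde\Pi_\omega^*\bigr),
\end{equation}
where $S_\omega$ is a Haar shift of complexity $k$ on $\D_\omega$, and
$\Pi_\omega,\widetilde\Pi_\omega$ are paraproducts on $\D_\omega$. If $T1=0$ then $\Pi_\omega=0$,
and if $T^*1=0$ then $\widetilde\Pi_\omega=0$.
\end{theorem}

For the converse we allow every way of averaging. Call $K$ \emph{representable} if, for some $k$
and $C$, it lies in the closed convex hull in $\mathcal D'(\M)$ of the kernels
$C\sum_{Q\in\D_\omega}a_Q$. Here $\omega$ is arbitrary and the $a_Q$ are blocks of complexity $k$
with $\iint a_Q=0$. This covers \eqref{e.main} with any probability measure in place of $\E$.

\begin{theorem}\label{t.sharp}
{\rm(i)} For every $d$ there is a bounded operator with $T1=T^*1=0$ whose kernel satisfies
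$\|K\|_s<\infty$ for all $s<2d$ and is not representable.

{\rm(ii)} There is a bounded convolution operator on $\R$ whose kernel is even, is $C^2$ off the
origin, has $xK$, $x^2K'$ and $x^3K''$ bounded, and is not representable.
\end{theorem}

\begin{remark}
On the line, therefore, the conclusion of Theorem~\ref{t.main} holds if and only if $s>2$. The
theorem of \cite{V} is an endpoint result, with complexity $2$, and by (ii) it does not extend to
even kernels at any complexity. For $d\ge2$ we do not decide the case $s=2d$, and our $k$ comes
from a compactness argument and is not explicit.
\end{remark}

\section{Proof of the Theorem}

Steps 1 and 2 reduce Theorem~\ref{t.main} to a statement about kernels. That statement is proved
for $d=1$ in Step 3 and for $d\ge2$ in Steps 4--6. In both cases we use the idea of \cite{V}:
choose a step function one of whose corners outweighs all the others.

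\subsection*{Step 1: Averaging over the Similarity Group.}
Let $G$ be the group of maps $g(u)=t+rRu$ with $t\in\R^d$, $r>0$, $R\in O(d)$. It acts diagonally
on $\R^{2d}$, and transitively on $\M$. The measure $dg=dt\,dr\,dR/(r\log2)$ is right invariant and
$r^{-d}dg$ is left invariant. We write $\Phi_*\varphi$ for the push-forward of a density $\varphi$
under a map $\Phi$. Thus $g_*\varphi=r^{-2d}\varphi\circ g^{-1}$. Put
\[
[\varphi,\gamma]=\int_G\gamma(g)\,g_*\varphi\,dg .
\]
Each $Q\in\D_\omega$ is the image of $[0,1)^d$ under a map $g_Q$ with linear part $\ell(Q)R$. As in
\cite{H08,V}, the translation part is equidistributed at each scale, so that
\begin{equation}\label{e.avg}
\E\sum_{Q\in\D_\omega}|Q|\,F(g_Q)=\int_GF(g)\,dg .
\end{equation}

An \emph{atom} is a compactly supported function $a$ that is constant on the cells of
$q^{-1}\Z^{2d}$ for some integer $q$ and has $\int a\,dx=\int a\,dy=0$. Let $\mathcal A_k$ consist
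of the atoms supported in $[0,1)^{2d}$ with $q=2^k$. A measurable family $a^g\in\mathcal A_k$ with
$|a^g|\le1$ defines Haar shifts $S_\omega$ with blocks $|Q|\,g_{Q*}a^{g_Q}$. Let $\Sh_k$ be the set
of the resulting operators $S=\E S_\omega$. By \eqref{e.avg} their kernels are
$K_S=\int g_*a^g\,dg$.

Every atom $a$ is a similar image of an element of some $\mathcal A_k$. By right invariance,
$[a,\gamma]$ is then the kernel of an element of $C_a\|\gamma\|_\infty\Sh_k$.

Let $\|\gamma\|_m$ be the supremum over $g$ of the $C^m$ norm of $h\mapsto\gamma(gh)$ on a fixed
compact neighborhood of the identity.

\begin{lemma}\label{l.smooth}
If $\varphi$ is supported in a fixed compact subset of $\R^{2d}$, then
$\|[\varphi,\gamma]\|_m\lesssim\|\varphi\|_\infty\|\gamma\|_m$. If it is supported in a fixed
compact subset of $\M$, then also
$\|[\varphi,\gamma]\|_m\lesssim\|\varphi\|_{C^m}\|\gamma\|_\infty$.
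\end{lemma}

\begin{proof}
By invariance it suffices to work near one point $z_0\in\M$. Choose $h_z\in G$, smooth in $z$, with
$h_zz_0=z$. Then
\[
[\varphi,\gamma](z)=r(h_z)^{-d}\int\gamma(h_zg)\,(g_*\varphi)(z_0)\,dg .
\]
Only $g$ with $r\gtrsim1$ and $|t|\lesssim r$ contribute. For these, the derivatives of
$\gamma(h_zg)$ in $z$ are $O(\|\gamma\|_m)$, and
$\int|g_*\varphi(z_0)|\,dg\lesssim\|\varphi\|_\infty$. In the second case only a compact set of $g$
contributes near $z_0$, and we differentiate $g_*\varphi$.
\end{proof}

\subsection*{Step 2: Reduction to a Statement about Kernels.}
Most of the work lies in the following result, which assumes no cancellation.

\begin{proposition}\label{p.key}
Let $s>2d$ and let $m$ be a positive integer. There are $k$ and $C$ such that, whenever
$\|K\|_s\le1$, some $S\in C\Sh_k$ satisfies $\|K-K_S\|_m\le C$.
\end{proposition}

We deduce Theorem~\ref{t.main} from it. Let $X^s$ be the space of bounded operators with
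$T1=T^*1=0$, normed by $\|T\|+\|K\|_s$.

Let $f\in C_c^\infty$ have mean zero. When an averaged shift or paraproduct, or its transpose, is
applied to $f$, the result may be integrated term by term. Indeed, the small cubes give a series
that converges in $L^2$ on a bounded set. The cubes of a large side $\ell$ give $O(1)$ in $L^1$,
and only with probability $O(1/\ell)$. In particular $S1=S^*1=0$ for $S\in\Sh_k$.

\emph{Removal of the paraproducts.} Fix a Haar function $h$ on the unit cube and a real even
$\phi\in C_c^\infty$ with integral one. Put $\psi=c\,h*\phi*\phi$ and
$\psi_g=r^{-d/2}\psi\circ g^{-1}$, and define $h_g$ in the same way. Since
$\widehat\psi\,\overline{\widehat h}/c\ge0$, we can choose $c$ so that Calder\'on's formula
$f=\int\la f,h_g\ra\psi_g\,r^{-d}dg$ holds. For $f$ as above it converges absolutely in $H^1$.

For $b\in BMO$ the numbers $\lambda_Q=\la b,\psi_{g_Q}\ra$ satisfy the Carleson condition on every
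grid, with constant $C\|b\|_{BMO}^2$. Let $P_b$ be the average of the corresponding operators
$\sum\lambda_Q\la f\ra_Qh_{g_Q}$. Its kernel is $[h\otimes1_{[0,1)^d},\gamma]$ with
$\gamma=r^{-d/2}\la b,\psi_g\ra$. By Lemma~\ref{l.smooth} all the norms $\|\cdot\|_m$ of this
kernel are $O(\|b\|_{BMO})$. Termwise integration gives $P_b1=b$ and $P_b^*1=0$. Subtracting
$P_{T1}+P_{T^*1}^*$ from $T$, we may assume that $T\in X^s$.

\begin{lemma}\label{l.approx}
For each $m\ge1$ there is $m'$ with the following property. For every $\varepsilon>0$ there are $k$
and $C$ such that each $T$ in the unit ball of $X^{m'}$ is within $X^m$-distance $\varepsilon$ of
$C\Sh_k$.
\end{lemma}

\begin{proof}
Let $\theta\in C^m$ be supported in $[-L,L]^{2d}$, with $\int\theta\,dx=\int\theta\,dy=0$. Put
$\Sigma(\theta,c)=\sum_Ic_I|I|\,g_{I*}\theta$, the sum being over the standard dyadic cubes. The
Cotlar--Stein lemma and summation over scales give
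\begin{equation}\label{e.cotlar}
\|\Sigma(\theta,c)\|_{X^m}\lesssim L^{\kappa}\|\theta\|_{C^m}\|c\|_\infty,\qquad\kappa=\kappa(d,m).
\end{equation}

We use the expansion of \cite{F,BCR}; see also \cite{HL}. Take $C^m$ Daubechies wavelets $\psi$ on
$\R^d$ with $m'$ vanishing moments and scaling function $\phi$. Let $E_j$ be the multiresolution
projections and $D_j=E_{j+1}-E_j$. Then $T=\sum_j(D_jTD_j+D_jTE_j+E_jTD_j)$. Since the integer
translates of $\phi$ sum to one and $T1=T^*1=0$, this writes $T$ as a sum of operators
$\Sigma(\theta,c)$. Here $\theta$ runs over the functions
\[
\psi(x)\psi'(y-\nu),\qquad\psi(x)\bigl(\phi(y-\nu)-\phi(y)\bigr),\qquad\nu\in\Z^d,
\]
and the transposes of the latter. By Taylor's formula $\|c\|_\infty\lesssim(1+|\nu|)^{-d-m'}$. If
$m'>\kappa+m$, the series converges in $X^m$ uniformly in $T$. So it suffices to approximate
$\Sigma(\theta,c)$ for one $\theta$ and $\|c\|_\infty\le1$.

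Let $\chi$ be a smooth approximate identity on $G$. By \eqref{e.cotlar} we may replace $\theta$ by
$[\theta,\chi]$, with an arbitrarily small error. The kernel becomes $[\theta,\gamma]$ with
$\gamma(g)=\sum_Ic_I\chi(g_I^{-1}g)$, and $\|\gamma\|_m\le C_\chi$. Let $\theta_l$ be obtained by
averaging $\theta$ over the cells of $2^{-l}\Z^{2d}$. It is an atom. By Lemma~\ref{l.smooth},
$\|[\theta-\theta_l,\gamma]\|_m\lesssim2^{-l}$. Moreover $\theta_{i+1}-\theta_i$ is an atom of size
$O(2^{-i})$ and complexity $i+O(1)$. So replacing $\theta$ by $\theta_l$ changes the operator by
$O(l2^{-l})$ in norm. Take $l$ large.
\end{proof}

Now fix an integer $m\ge s$ and let $\|T\|_{X^s}\le1$. Proposition~\ref{p.key}, applied with $m'$,
gives $S$ such that $T-S$ is bounded in $X^{m'}$. Lemma~\ref{l.approx} then gives $S'$ with
$\|T-S-S'\|_{X^s}\le\frac12$. We have $S+S'\in C\Sh_k$, with $k$ and $C$ independent of $T$. By
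iteration $T\in2C\Sh_k$, and Theorem~\ref{t.main} follows.

\begin{proof}[Proof of Corollary~\ref{c.umd}]
Replacing $S_\omega$ by $(S_\omega+S_\omega^*)/2$, we may assume the blocks symmetric. Then
\[
a_Q=-\sum_{\{P,P'\}}a_Q|_{P\times P'}\,(1_P-1_{P'})\otimes(1_P-1_{P'}).
\]
Fix the position of the pair $\{P,P'\}$ in $Q$, and fix the scale of $Q$ modulo $k$. The
corresponding part of $S_\omega$ is a martingale transform with multipliers bounded by one. There
are at most $k4^{kd}$ parts.
\end{proof}

\subsection*{Step 3: The Case of the Line.}
We need short integer combinations of logarithms of a prescribed small size. The proof uses a
Hermite--Pad\'e construction of a classical kind; compare \cite{B}.

\begin{lemma}\label{l.log}
For every $\tau>0$ there is $M$ such that, for all $L\ge1$, there are integers $n_p=O(L^\tau)$,
indexed by the primes $p\le M$, with $\frac1{2L}\le\sum n_p\log p\le\frac1L$.
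\end{lemma}

\begin{proof}
Fix $n\ge7$ and an integer $b\ge n$. Put
\[
I_l=\int_b^\infty\frac{(x-b)^{l-1}\,dx}{\bigl(x(x+1)\cdots(x+n)\bigr)^l}
=-\sum_ic_{i1}\log(b+i)+\sum_i\sum_{j=2}^l\frac{c_{ij}}{(j-1)(b+i)^{j-1}} .
\]
Here $0\le i\le n$, and the partial fraction coefficient $c_{ij}$ is the coefficient of $X^{l-j}$
in $(X-b-i)^{l-1}\prod_{i'\ne i}(X+i'-i)^{-l}$. Hence $n!^{2l}c_{ij}$ is an integer divisible by
$(b+i)^{j-1}$, and $|c_{ij}|\le(C_nb)^l$. Also $C_n^{-l}\le b^{nl}I_l\le1$.

It follows that $J_l=n!^{2l}\operatorname{lcm}(1,\dots,l)I_l$ is an integer $m_l$ plus an integer
combination of the numbers $\log(b+i)$. Fix $b$ large in terms of $n$. Then all these integers are
at most $b^{2l}$ in modulus, and $b^{-(n+1)l}\le J_l\le b^{-(n-1)l}$.

Let $l'$ be the least integer with $(n-1)l'>(n+3)l$, so that $|m_l|J_{l'}\le J_l/2$. Put
$\Lambda=J_{l'}$ if $m_{l'}=0$, and $\Lambda=m_{l'}J_l-m_lJ_{l'}$ otherwise. Then $\Lambda$ is an
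integer combination of the $\log(b+i)$ alone. For large $l$ its coefficients are at most $b^{7l}$,
and
\[
b^{-(n+7)l}\le|\Lambda|\le b^{-(n-6)l}.
\]
For large $L$ take the least $l$ with $b^{(n-6)l}\ge L$, and multiply $\Lambda$ by
$\pm\lfloor1/(L|\Lambda|)\rfloor$. The coefficients are now $O(b^{20l})=O(L^{20/(n-6)})$. Take $n$
large and $M=b+n$. For bounded $L$ use the density of $\Z\log2+\Z\log3$.
\end{proof}

We prove Proposition~\ref{p.key} for $d=1$. We may assume $s=2+\alpha$ with $0<\alpha<1$. In this
step $R=1$, we rescale $dg$ to $dt\,dr/r$, and we write $e(\vartheta)=e^{2\pi i\vartheta}$ and
$D=\partial_t/2\pi i$.

\emph{(a) A representation without cancellation.} Let $\sigma=1_{[0,1)}$,
$h=\sigma-\sigma(\cdot-1)$ and $a^+=(\sigma-h)\otimes\sigma$. The kernel $[a^+,\gamma]$ is
supported in $x\ge y$, and for $w>0$
\[
w^3\partial_x\partial_y[a^+,\gamma]=\gamma(y,w)+\gamma(y-w,w)-4\gamma(y,w/2).
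\]
The last term dominates. So a Neumann series gives a bounded $\gamma$ for which the right side
equals $w^3\partial_x\partial_yK$. The $n$th term of the series has total weight $O(2^{-n})$ and
involves substitutions $(t,r)\mapsto(t-jr,2^nr)$ with $0\le j\le2^{n+1}$. These are uniformly
Lipschitz in the metric $(|dt|+|dr|)/r$, so $\gamma$ is $\alpha$-H\"older in this metric.

On $x>y$ the difference $K-[a^+,\gamma]$ has zero mixed derivative and is $O(1/w)$, so it vanishes.
The region $x<y$ is symmetric. Thus it suffices to treat $[a,\gamma]$ with $\gamma$ bounded and
H\"older, in the cases $a=\sigma\otimes\sigma$ (put $\kappa=1$) and $a=h\otimes\sigma$ or
$\sigma\otimes h$ (put $\kappa=2$).

Let $\tau=\alpha/6$. Take $M$ as in Lemma~\ref{l.log}, and so large that there are at least
$2/\tau$ primes up to $M$. Call an integer \emph{admissible} if it has no prime factor above $M$.
Two coefficient functions are \emph{equivalent at cost $A$} if $[a,\gamma-\gamma']$ is the kernel
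of an element of $CA\,\Sh_k$. Here $k$ and $C$ depend only on $M$.

Given $N\ge1$, a \emph{piece} is a function $\gamma$ supported in $\rho\le r\le4\rho$ for some
$\rho\le1$, with spectrum in $t$ contained in $[-N,N]$. Its \emph{size} is
$\|\gamma\|_\infty+N^{-1}\|r\partial_r\gamma\|_\infty$. By a partition of unity in $r$ and
mollification, our $\gamma$ is a sum over $j\in\Z$ and dyadic $N$ of $2^j$-dilates of pieces with
$\rho=1$ and size $O(N^{-\alpha})$. We show:

\smallskip
$(*)$ \emph{A piece with $\rho=1$ and size one is equivalent, at cost $N^{3\tau}$, to some
$\gamma'$ with $\|\gamma'\|_m\lesssim N^{3\tau}$. All coefficient functions used are supported in
$N^{-C}\lesssim r\lesssim1$.}
\smallskip

This suffices. The dilates overlap $O(\log2N)$ times, the series $\sum_NN^{-\alpha/2}\log2N$
converges, and Lemma~\ref{l.smooth} applies to the sum of the $\gamma'$.

\emph{(b) Change of scale.} Let $p\le M$ be prime, $g_l(u)=(u+l)/p$ and
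$\sum c_lX^l=(1+X+\dots+X^{p-1})^\kappa$. The marginals $\int a\,dx$ and $\int a\,dy$ satisfy
$f=\sum c_lf(p\,\cdot-l)$. Hence $a-p^{-1}\sum c_l\,g_{l*}a$ is an atom. Iterating, we find that
for admissible $q$ every bounded $\gamma$ is equivalent, at cost $q\|\gamma\|_\infty$, to the
function $\gamma^{(q)}$ given by
\begin{equation}\label{e.scale}
\gamma^{(q)}(\cdot,r/q)=\mu_q(rD)\gamma(\cdot,r),\qquad
\mu_q(\vartheta)=\frac1q\Bigl(\frac{1-e(-\vartheta)}{1-e(-\vartheta/q)}\Bigr)^{\kappa}.
\end{equation}
If $\gamma$ is a piece, then so is $\gamma^{(q)}$, and the size grows at most by a factor $Cq$.

\emph{(c) Lowering the frequency in $t$.} Put $B=4N^\tau$, and let $\mathcal Q$ be the set of
admissible integers in $[B,M^2B^2]$. Let $\psi$ be smooth, even, $1$-periodic and positive
definite, with $\psi(0)=1$ and support within $1/(4M)$ of $\Z$. Then
$1=\psi_\infty+\sum_{q\in\mathcal Q}\psi_q$, where
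\[
\psi_\infty(\vartheta)=\prod_{q\in\mathcal Q}\psi(\vartheta/q),\qquad
\psi_q(\vartheta)=\bigl(1-\psi(\vartheta/q)\bigr)\prod_{q'\in\mathcal Q,\ q'<q}\psi(\vartheta/q').
\]

We claim that $\psi_\infty(\vartheta)=0$ for $B<|\vartheta|\le4N$. If
$\psi_\infty(\vartheta)\ne0$, then each $q\in\mathcal Q$ has a multiple $n_q$ within $q/(4M)$ of
$\vartheta$. When $q,pq\in\mathcal Q$ and $p$ is prime, $n_q$ and $n_{pq}$ are multiples of $q$ at
distance less than $q$, so they coincide. Let $q_p$ be the least power of $p$ with $q_p\ge B$.
Passing from $q_2$ to $q_p$ through $q_2q_p$, we see that $n_{q_2}$ is divisible by
$\prod_{p\le M}q_p\ge B^{2/\tau}>4N+B$. Hence $n_{q_2}=0$ and $|\vartheta|\le B$, as claimed.

The products of the factors $\psi(\vartheta/q)$ are Fourier transforms of probability measures.
Their first moments are bounded, because $\sum1/q$ converges over admissible $q$. The function
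$(1-\psi(\vartheta))/(1-e(-\vartheta))^\kappa$ is smooth. Therefore $\mu_q\psi_q$ is the Fourier
transform of a measure whose total variation and first absolute moment are $O(1/q)$. A multiplier
$\widehat\nu(rD)$ increases the size of a piece at most by a factor $C\int(1+|u|)\,d|\nu|(u)$.

Split a piece by this partition of unity, and apply \eqref{e.scale} to each $\psi_q(rD)\gamma$. At
a cost of $B^3$ times the size, we obtain $\psi_\infty(rD)\gamma$ together with pieces whose $\rho$
is smaller by a factor of at least $B$. The total size grows by a bounded factor. The piece
$\psi_\infty(rD)\gamma$ has spectrum in $[-B/\rho,B/\rho]$.

Repeat the operation on the other pieces. After $\lceil1/\tau\rceil$ rounds they have
$\rho\le1/N$, so they satisfy the same spectral condition. Finally apply \eqref{e.scale} to all
pieces, with $q$ a power of $2$ between $8MB$ and $16MB$. We are left with pieces of total size
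$O(B)$, each with spectrum in $[-1/(8M\rho),1/(8M\rho)]$. The total cost is $O(B^3)$.

\emph{(d) Smoothing in $r$.} Dilate one of these pieces so that $\rho=1$. The function
$W(\vartheta)=((1-e(-\vartheta))/\vartheta)^\kappa$ is smooth and nonzero for $|\vartheta|<1$. So
for $1\le r\le4M$ and our range of spectra, the substitution
\[
f(\cdot,\log r)=r^{\kappa-1}W(rD)\gamma(\cdot,r)
\]
and its inverse are bounded in the sup norm and in the Lipschitz norm. Since
$\mu_q(\vartheta)=q^{\kappa-1}W(\vartheta)/W(\vartheta/q)$, it turns \eqref{e.scale} into
translation of $f(t,u)$ by $\log q$ in the variable $u$.

Translations by $\log2$ show that only the $\log2$-periodization of $f$ matters, at cost
$\|f\|_\infty$. So we regard $f$ as periodic in $u$. Translating it by $\sum n_p\log p$ then costs
$\|f\|_\infty\sum|n_p|$.

Let $A$ be the size of the piece, and $\bar f(t)$ the mean of $f$ in $u$. Write
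$f=\bar f+\sum_Lf_L$ over dyadic $L$, where $f_L$ has frequencies comparable to $L$ in $u$. Then
$\|f_L\|_\infty\lesssim A\min(1,N/L)$. Lemma~\ref{l.log} gives $\eta=\sum n_p\log p$ with
$n_p=O(L^\tau)$ and with $L\eta$ comparable to a small constant. Dividing by the multiplier of the
difference operator, we get $f_L=F(\cdot,\cdot+\eta)-F$ with
$\|F\|_\infty\lesssim\|f_L\|_\infty$. Hence $f$ is equivalent to $\bar f$ at cost
\[
\sum_LL^\tau A\min(1,N/L)\lesssim AN^\tau .
\]
Finally, $\bar f(t)$ is the periodization of $\bar f(t)\chi(u)$ for a smooth $\chi$ supported in
$[0,\log4]$. Since $\bar f$ is band limited, the corresponding $\gamma'$ has
$\|\gamma'\|_m\lesssim A$. Summing over the pieces proves $(*)$.

\subsection*{Step 4: Higher Dimensions. Duality and Wave Packets.}
Let $d\ge2$, and suppose that Proposition~\ref{p.key} fails. The set of kernels $K_S+K'$ with
$S\in j\Sh_j$ and $\|K'\|_m\le j$ is convex, balanced and compact in $\mathcal D'(\M)$. So there
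are $K_j$ with $\|K_j\|_s\le1$, and $F_j\in C_c^\infty(\M)$, such that
$\Lambda_j=|\la K_j,F_j\ra|$ is positive and bounds $|\la\cdot,F_j\ra|$ on this set. Define
\[
p_j(\varphi)=\int_G|\la g_*\varphi,F_j\ra|\,dg=\sup_{|\gamma|\le1}\bigl|\la[\varphi,\gamma],F_j\ra\bigr| .
\]
These seminorms satisfy $p_j(g_*\varphi)=p_j(\varphi)$ for $g\in G$. By Step 1,
\begin{equation}\label{e.small}
p_j(a)=O(\Lambda_j/j)\ \text{ for each atom }a,\qquad
p_j(\varphi)\lesssim\|\varphi\|_{C^m}\Lambda_j/j .
\end{equation}
Here and below, the functions $\varphi$ are supported in a fixed compact subset of $\M$.

Fix $0<\tau\le\frac14$ with $2d(1+\tau)<s$. Put $\la\xi\ra=1+|\xi|$ and
$\rho(\xi)=\la\xi\ra^{1-\tau}$. For $\zeta=(\xi,\eta)$ define
\[
\|\varphi\|_{\zeta,l}=\max_{|\mu|+|\nu|\le l}\rho(\xi)^{-|\mu|}\rho(\eta)^{-|\nu|}
\bigl\|\partial_x^\mu\partial_y^\nu(e^{-i\zeta\cdot z}\varphi)\bigr\|_1,\qquad
\|\varphi\|_\zeta=\|\varphi\|_{\zeta,4d+1}.
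\]

Take a smooth partition of unity on $\R^d$ adapted to boundedly overlapping balls
$B(\xi_i,\rho(\xi_i)/4)$. Its tensor square gives Fourier multipliers $P_\zeta$, indexed by the set
$Z$ of pairs of centers. There are $O(N^{2d\tau})$ points of $Z$ with $\la\zeta\ra\le N$. Let
$\widehat\Theta_\zeta$ be a fixed bump, translated to $\zeta$ and dilated by $\rho(\xi)$ and
$\rho(\eta)$, that equals one on the support of the symbol of $P_\zeta$.

Choose $\chi_0\in C_c^\infty(\M)$ with $\int r^{-d}\chi_0(g^{-1}z)\,dg=1$ on $\M$. Choose
$\chi\in C_c^\infty(\M)$ equal to one near the support of $\chi_0$. If $\varphi$ is supported where
$\chi=1$, then
\begin{equation}\label{e.repro}
\varphi=\sum_{\zeta\in Z}\int P_\zeta\varphi(z)\;\chi\,\Theta_\zeta(\cdot-z)\,dz .
\end{equation}
Put
\[
\Gamma_j=\sup_{\zeta\in Z,\ z}\la\zeta\ra^{-2d}p_j\bigl(\chi\,\Theta_\zeta(\cdot-z)\bigr).
\]
This is finite, since $p_j(\varphi)\le C_j\|\varphi\|_1$.

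The functions $K^g=r^d\chi_0\,(K_j\circ g)$ are bounded in $C^s$, have a common compact support,
and satisfy $K_j=\int g_*K^g\,dg$. Their Littlewood--Paley components at frequency $N$ are
$O(N^{-s}\la z\ra^{-2d-1})$. Hence $\int\sup_g|P_\zeta K^g|\,dz\lesssim\la\zeta\ra^{-s}$. Applying
\eqref{e.repro} to $K^g$, we get
\[
\Lambda_j\lesssim\Gamma_j\sum_{\zeta\in Z}\la\zeta\ra^{2d-s}\lesssim\Gamma_j .
\]
Normalize $F_j$ so that $\Gamma_j=1$. Then $\Lambda_j/j\to0$ in \eqref{e.small}.

\begin{lemma}\label{l.window}
For every $\zeta\in\R^{2d}$ we have $p_j(\varphi)\lesssim\la\zeta\ra^{2d}\|\varphi\|_\zeta$. The
same bound holds for $p_j(\Phi_*\varphi)$, where $\Phi$ is a diffeomorphism into $\M$, in each of
the following cases:

{\rm(i)} both components of $(D\Phi)^{-T}\zeta$ are comparable to $|\zeta|$ on the support of
$\varphi$;

{\rm(ii)} $\Phi$ preserves $y$, and $|\xi|/|\eta|$ is small enough.

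\noindent The constants are uniform over compact families of maps $\Phi$.
\end{lemma}

\begin{proof}
By a partition of unity and invariance, we may assume \eqref{e.repro}. It gives
$p_j(\varphi)\le\sum_{\zeta'}\la\zeta'\ra^{2d}\|P_{\zeta'}\varphi\|_1$. Let $\delta-1$ be the
distance from $\zeta$ to the support of the symbol of $P_{\zeta'}$, measured in the units
$\rho(\xi),\rho(\eta)$. Then $\|P_{\zeta'}\varphi\|_1\lesssim\delta^{-4d-1}\|\varphi\|_\zeta$ and
$\la\zeta'\ra\lesssim\delta\la\zeta\ra$. There are $O(\delta_0^{2d})$ points $\zeta'$ with
$\delta\le\delta_0$. This proves the first claim.

For the second, cut $\varphi$ by a smooth partition of unity of mesh $\la\zeta\ra^{-1/2}$ in case
(i) and $\la\xi\ra^{-1/2}$ in case (ii). On each part, the phase $\zeta\cdot\Phi^{-1}$ differs from
an affine function with gradient $\zeta'=(D\Phi)^{-T}\zeta$ by a function that is smooth at the
scale of the mesh. In case (ii) the new $x$-derivatives involve only the old $x$-derivatives. So
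the norms $\|\cdot\|_{\zeta'}$ of the transported parts add up to $O(\|\varphi\|_\zeta)$, and the
first claim applies to each part.
\end{proof}

Choose $\varphi_j=\chi\,\Theta_{\zeta_j}(\cdot-z_j)$ with
$p_j(\varphi_j)\ge\frac12\la\zeta_j\ra^{2d}$. By Lemma~\ref{l.window} the $z_j$ are bounded, and by
\eqref{e.small} $N_j=|\zeta_j|\to\infty$. For a sequence $\varphi=(\varphi_j)$ put
\[
\pp(\varphi)=\limsup_jN_j^{-2d}p_j(\varphi_j).
\]
We pass to subsequences freely, and obtain a contradiction by showing that $\pp(\varphi)=0$. All
the properties of $p_j$ used below are symmetric in $x$ and $y$, so we may assume
$n_j=|\xi_j|\le|\eta_j|$. We write $O(\cdot)$ and $o(\cdot)$ for bounds in each of the norms
$\|\cdot\|_{\zeta_j,l}$. For families depending on a parameter $u$, the bounds include the
$u$-derivatives.

A \emph{packet} is a sequence $\varphi_j=O(1)$ with $n_j\to\infty$, whose supports have diameter
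$O(n_j^{-1/2})$ and converge to a point $(x,y)\in\M$, and which is of one of two kinds:
\begin{itemize}
\item \emph{balanced}: $\zeta_j/N_j\to(\xi,\eta)$ with $\xi\ne0$ and $\eta\ne0$;
\item \emph{unbalanced}: $n_j/N_j\to0$, $\xi_j/n_j\to\xi$ and $\eta_j/N_j\to\eta$.
\end{itemize}
Its \emph{type} consists of its kind and the triple $(w,\xi,\eta)$. A type is \emph{null} if $\pp$
vanishes on all packets of that type. This notion is invariant under $G$, so we take $|w|=1$.

If $n_j\to\infty$, our sequence is a packet up to an error $o(1)$. It therefore remains to exclude
the case of bounded $n_j$, and to show that all types are null.

\subsection*{Step 5: Integration by Parts.}
A \emph{chart} at $w$ is a vector $v$ together with a smooth function $A$, defined near $w$, whose
values are positive multiples of orthogonal matrices and which satisfies $A(w')v=w'$. At the point
$w$ put
\[
f_l=Ae_l,\qquad B_e=(\partial_eA)A^{-1}.
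\]
Every orthonormal frame $(f_l)$ occurs. The map $e\mapsto B_e$ can be any linear map into
$\R I+\mathfrak{so}(d)$ with $B_ew=e$, because $A$ may be multiplied on the right by any function
with values in the stabilizer of $v$.

A \emph{perturbation} of the chart is $(AR,R^{-1}v)$, with $R$ a constant similarity matrix close
to the identity. It can be used to make $v$ rational. A vector $\theta$ is \emph{generic} for the
chart if $\theta\cdot f_l\ne0$ and $\theta\cdot B_{f_l}f_i\ne0$ for all $i,l$.

The following facts are immediate from the description of $B_e$, for $e\ne0$.
\begin{itemize}
\item If $w,\theta,f$ are independent, then $\theta\cdot B_ef\ne0$ for almost every choice of $B$.
\item $\theta\cdot B_ew=\theta\cdot e$ and $w\cdot B_ef=2(w\cdot e)(w\cdot f)-e\cdot f$.
\item If $d=2$ and $w=1$ in complex notation, then $B_ef=ef$.
\end{itemize}
In particular, given $\theta\ne0$ and $e\ne0$, for almost every frame and $B$ the vector $\theta$
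is generic and $\theta\cdot B_ef_i\ne0$ for all $i$.

For $u=(u',u'')\in\R^{2d}$ let
\[
\Phi_u(x,y)=\bigl(x+A(x-y)u',\ y+A(x-y)u''\bigr).
\]
Where $\Phi_u$ is locally invertible, $(\xi^u,\eta^u)=(D\Phi_u)^{-T}(\xi,\eta)$ is determined by
\begin{equation}\label{e.transport}
\xi^u+\eta^u=\xi+\eta,\qquad
\xi\cdot e=\xi^u\cdot\bigl(e+(\partial_eA)u'\bigr)+\eta^u\cdot(\partial_eA)u''\quad(e\in\R^d).
\end{equation}
Thus
\begin{equation}\label{e.first}
\xi^u\cdot e=\xi\cdot e-\sum_i(\xi\cdot B_ef_i)\,u_i'-\sum_i(\eta\cdot B_ef_i)\,u_i''+O(|u|^2).
\end{equation}

For an unbalanced type we use only $u=(u',0)$. We then define $\xi^u$ by the second equation in
\eqref{e.transport} and put $\eta^u=\eta$. For either kind, let $w^u=w+A(w)(u'-u'')$. If
$w^u,\xi^u,\eta^u$ are nonzero, then $\Phi_{u*}\varphi$ is a packet of type $(w^u,\xi^u,\eta^u)$,
by the computation in Lemma~\ref{l.window}. Put
\[
\Delta(u)=\prod_l(\xi^u\cdot f_l)(\eta^u\cdot f_l)\quad\text{(balanced)},\qquad
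\Delta(u)=\prod_l\xi^u\cdot f_l\quad\text{(unbalanced)}.
\]

For a step function $b$, the derivative taken once in every variable is a finite sum
$\sum b_u\delta_u$. The points $u$ with $b_u\ne0$ are the \emph{vertices} of $b$. The \emph{Haar
function of a box} in $\R^n$ equals $\pm1$ on the two halves of the box, halved in the first
coordinate. For a box in the variables $(u',u'')$ we take the tensor product of two such functions.
All boxes have rational sides.

\begin{lemma}\label{l.vertex}
Let $\varphi$ be a packet, and use a chart with rational $v$. If $\varphi$ is balanced, let $b$ be
an atom. If $\varphi$ is unbalanced, let $b$ be a step function of $u'$ with rational breakpoints
and mean zero, and assume that $\eta$ is generic and that $b$ is supported sufficiently close to a
segment $\{(t-1)v:\lambda\le t\le1\}$, $\lambda>0$. The closeness required is uniform under small
perturbations of a chart for which $\eta$ is generic.

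Suppose that $0$ is a vertex of $b$, and that on the support of $b$ the map $\Phi_u$ is locally
invertible, $w^u\ne0$ and $\Delta(u)\ne0$. Then
\begin{equation}\label{e.vertex}
\pp(\varphi)\le\sum_{u\ne0}\Bigl|\frac{b_u\,\Delta(0)}{b_0\,\Delta(u)}\Bigr|\,\pp(\Phi_{u*}\varphi).
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ be an atom. Then $a=b(\cdot-(v,0))$ is an atom too. With $g_z=y+A(x-y)\,\cdot\,\in G$ we
have $\Phi_u(z)=g_z((v,0)+u)$, and hence
$\int b(u)\Phi_{u*}\varphi_j\,du=\int\varphi_j(z)\,g_{z*}a\,dz$. By invariance and
\eqref{e.small},
\begin{equation}\label{e.zero}
p_j\Bigl(\int b(u)\,\Phi_{u*}\varphi_j\,du\Bigr)\le\|\varphi_j\|_1\,p_j(a)=o(\|\varphi_j\|_1).
\end{equation}

Let $X_l=(D\Phi_u)^{-1}\partial_{u_l}\Phi_u$ for $1\le l\le2d$. Then
$\partial_{u_l}\Phi_{u*}\psi=-\Phi_{u*}\operatorname{div}(X_l\psi)$, and the numbers
$\zeta\cdot X_l$ are the frame coordinates of $(D\Phi_u)^{-T}\zeta$. Suppose that
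$|\zeta_j\cdot X_l|\approx\nu$, where either $\nu=N_j$, or $\nu=n_j$ and $X_l$ has no
$y$-component. For a family $\psi_u=O(1)$ we then have
\[
\Phi_{u*}\psi_u=-\partial_{u_l}\Phi_{u*}\frac{\psi_u}{i\zeta_j\cdot X_l}+\Phi_{u*}O(\nu^{-\tau}).
\]
Iterating, we get for any $L$
\begin{equation}\label{e.parts}
\int b\,\Phi_{u*}\psi_u\,du
=\int(\partial_{u_l}b)\,\Phi_{u*}\frac{\psi_u+O(\nu^{-\tau})}{i\zeta_j\cdot X_l}\,du
+\int b\,\Phi_{u*}O(\nu^{-L})\,du .
\end{equation}
If $\nu=N_j$ and $L$ is large, the last term is negligible by \eqref{e.small}.

In the balanced case apply \eqref{e.parts} in all $2d$ variables and multiply by $N_j^{2d}$. By
\eqref{e.zero} and Lemma~\ref{l.window}(i), $\pp$ vanishes on
$\sum_ub_u\Delta(u)^{-1}\Phi_{u*}\varphi$. This gives \eqref{e.vertex}.

In the unbalanced case we use the atom $b(u')b''(u'')$, where $b''$ is the Haar function of a small
box with vertex $0$. By \eqref{e.transport}, the covector $(0,\eta)$ is transported to one whose
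last $d$ frame coordinates are $\eta\cdot f_l+O(|u''|)$. Its first $d$ frame coordinates are
\[
-\eta\cdot(\partial_eA)u'',\qquad\text{where}\quad e+(\partial_eA)(u'-u'')=f_l .
\]
For $u'=(t-1)v$ and $u''=0$ the solution is $e=f_l/t$, because $(\partial_eA)v=e$. Since $\eta$ is
generic, we can choose the shape of the box so that $\eta\cdot(\partial_{f_l}A)u''\ne0$ for all $l$
at all nonzero vertices $u''$. Then we shrink the box. Now, for $u'$ near the segment, the last $d$
coordinates are nonzero on the whole box, and all $2d$ are nonzero at its nonzero vertices.

Apply \eqref{e.parts} in the variables $u''$, with $\nu=N_j$, and multiply by $n_j^dN_j^d$. At each
vertex $u''\ne0$, apply it again in the variables $u'$, with $\nu=N_j$. By
Lemma~\ref{l.window}(i) these terms contribute $O((n_j/N_j)^d)\to0$ to $\pp$.

At $u''=0$ the map $\Phi_u$ preserves $y$, so we may apply \eqref{e.parts} in $u'$ with $\nu=n_j$.
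The errors are negligible by Lemma~\ref{l.window}(ii). The factor gained from the variables $u''$
tends to a nonzero constant independent of $u'$. We obtain \eqref{e.vertex} as before.
\end{proof}

\emph{The case of bounded $n_j$.} We may assume that $\xi_j$ is constant, that $z_j$ converges, and
that $\eta_j/N_j\to\eta$. Up to $o(1)$ we then have $\varphi_j=\phi(w)\psi_j(y)$, where
$\phi\in C_c^\infty(\R^d\setminus\{0\})$ and the supports of the $\psi_j$ shrink to a point. By a
partition of unity, we may assume that $\phi$ is supported in a small ball about the center of a
chart with rational $v$ for which $\eta$ is generic.

Fix a rational $\lambda\in(0,1)$. Let $b(u')$ be the difference of the normalized indicators of two
tiny cubes, placed at $0$ and at $(\lambda-1)v$. Choose $b''$ as in the last proof. Apply
\eqref{e.zero} to $\varphi_j\prod_l(i\eta_j\cdot A(w)e_l)$, and integrate by parts in $u''$. The
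vertices $u''\ne0$ are negligible, as before. The vertex $u''=0$ gives
$\pp(\int b(u')\Phi_{(u',0)*}\varphi\,du')=0$.

The maps $\Phi_{(u',0)}$ change only the factor $\phi$. So we may shrink the two cubes to points
and conclude that
\[
\pp(\varphi)=\pp\bigl(\lambda^{-d}\phi(w/\lambda)\psi_j(y)\bigr).
\]
A dilation by $1/\lambda$ restores $\phi$, and multiplies the frequency and the bandwidth of
$\psi_j$ by $\lambda$. Lemma~\ref{l.window} gives $\pp(\varphi)\le C\lambda^{2d}$, with $C$
independent of $\lambda$. Hence $\pp(\varphi)=0$.

\subsection*{Step 6: Choice of the Atoms.}
We show that every type is null. Call $\xi$ \emph{regular} if it is not parallel to $w$ and, when
$d=2$, not orthogonal to $w$ either. Let $\Theta\in[0,\pi]$ be the angle between $\xi$ and $\eta$.
When $d=2$, let $\alpha$ and $\beta$ be the arguments of $\xi/w$ and $\eta/w$. We consider the two
conditions
\begin{enumerate}
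\item[(C)] the type is balanced and $\eta=-\xi$;
\item[(O)] $\Theta\notin\frac\pi2\Z$ and, when $d=2$, $\beta-2\alpha\notin\frac\pi2\Z$.
\end{enumerate}

\emph{Case 1: $\xi$ is regular, and {\rm(C)} or {\rm(O)} holds.} There is a chart with
\[
\xi\cdot f_1=0,\qquad\xi\cdot f_l\ne0\ \ (l\ge2),\qquad\xi\cdot B_{f_1}f_i\ne0\ \ (1\le i\le d),
\]
for which $\eta$ is generic if (O) holds. For $d=2$ this follows from $B_ef=ef$. For $d\ge3$ take
almost any frame with $f_1\perp\xi$ and almost any $B$, and use the facts listed in Step 5. Note
that $f_i$, $i\ge2$, can be any unit vector. The space $\xi^\perp$ is not contained in the span of
$w,\xi$, nor, under (O), in the span of $w,\eta$. Also $w\cdot f_1$ is not constant, which settles
the case of $\eta$ parallel to $w$.

By \eqref{e.first}, all the first derivatives of $u\mapsto\xi^u\cdot f_1$ at $0$ are nonzero.
Choose a small box with vertex $0$ in the orthant where this function increases, and let $b$ be its
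Haar function. Perturb the chart so that $v$ is rational and $\xi\cdot f_1=\varepsilon>0$. On the
box we then have $\xi^u\cdot f_1\ge\varepsilon+c|u|$. The other factors of $\Delta$ stay away from
zero, except that $\eta^u\cdot f_1=-\xi^u\cdot f_1$ under (C).

So $\Delta(0)=O(\varepsilon)$. At the other vertices, $|\Delta(u)|\ge c$ and
$\pp(\Phi_{u*}\varphi)\le C$, uniformly in $\varepsilon$. By \eqref{e.vertex},
$\pp(\varphi)=O(\varepsilon)$, and the type is null.

\emph{Case 2: $\xi$ is not regular, and either {\rm(C)} holds or the type is unbalanced and
{\rm(O)} holds.} Put $\nu=2$ under (C) and $\nu=1$ otherwise. Take a chart with $f_d=w$ and
$v=e_d$. When $\nu=1$, the vector $\eta$ is neither parallel nor orthogonal to $w$. So by the facts
in Step 5 the chart can be chosen with $\eta$ generic. Perturb it so that
$v=(\varepsilon,\dots,\varepsilon,1)$ with $\varepsilon>0$ rational.

The maps $\Phi_u$ multiply $|w|$ by a constant, and for $d=2$ they multiply $w$ by a complex
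constant. So they preserve the form $d\log|w|$, and for $d=2$ also the form $d\arg w$. Our covector
is a multiple of one of these forms. Therefore, with $V=v+u'-u''$,
\[
|\Delta(u)|=c\,\bigl(|V|^{-2d}|V_1\cdots V_d|\bigr)^\nu .
\]

Let $1/\lambda$ be a large integer, and let $H$ be the Haar function of $[0,\delta]^{d-1}$, with
$\delta$ small in terms of $\lambda$. If $\nu=1$, take
\[
b=H(u_1',\dots,u_{d-1}')\,1_{[\lambda,1]}(1+u_d').
\]
If $\nu=2$, take
\[
b=H(u_1',\dots,u_{d-1}')\,H(-u_1'',\dots,-u_{d-1}'')\,1_\Sigma(1+u_d',u_d''),
\]
where $\Sigma$ is the union of the squares $\lambda([i,i+1]\times[i',i'+1])$ with
$0\le i'\le i-2$ and $i<1/\lambda$. On the support of $b$ we have $V_l\ge\varepsilon$ for $l<d$ and
$V_d\ge\lambda$. For small $\delta$ and $\varepsilon$, the map $\Phi_u$ is close to an invertible
map $(w,y)\mapsto(tw,y+t''w)$ with $t=V_d$ and $t''=u_d''$. So Lemma~\ref{l.vertex} applies.

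Let $\varepsilon\to0$. The ratio $\Delta(0)/\Delta(u)$ tends to zero at every vertex with
$u_l'\ne0$ or $u_l''\ne0$ for some $l<d$. There remain $O(\lambda^{1-\nu})$ nonzero vertices. They
have $|b_u|\lesssim|b_0|$ and $t\in\{\lambda,2\lambda\}$, and the ratio tends to
$t^{(2d-1)\nu}$ in modulus.

At these vertices $\pp(\Phi_{u*}\varphi)$ is bounded independently of $\lambda$, once $\varepsilon$
is small. To see this, compose $\Phi_u$ with the dilation by $1/t$ and the translation that restore
the base point. The inverse of the composite map has bounded derivative there, and only the first
derivative affects the limit superior of the norm in Lemma~\ref{l.window}. Under (C) the limiting
frequency is unchanged as $\varepsilon\to0$. In the unbalanced case $t''=0$, the frequency $\xi_j$
keeps its size, and the frequency and the bandwidth in $y$ are both multiplied by $t$. So
Lemma~\ref{l.window} gives the bound.

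Hence $\pp(\varphi)\le C\lambda^{(2d-1)\nu+1-\nu}$. Letting $\lambda\to0$, we see that the type is
null.

\emph{Case 3: the remaining types.} So far all types with (C) are null, and so are all unbalanced
types with (O). For $d=2$ the maps $\Phi_{(u',0)}$ preserve $\alpha$, so (O) excludes the same
finite set of values of $\Theta$ before and after they are applied.

A balanced type with $\Theta\notin\frac\pi{12}\Z$ is null by Case 1, possibly after interchanging
$x$ and $y$. For $d\ge3$ this holds because one of $\xi,\eta$ is regular. For $d=2$ put
$\theta=\beta-\alpha$ and work modulo $\pi/2$. Case 1 fails only if $\alpha\equiv0$ or
$\alpha\equiv\theta$. Its transpose fails only if $\alpha\equiv-\theta$ or $\alpha\equiv-2\theta$.
If both fail, then $6\theta\equiv0$.

It is therefore enough, for a type that does not satisfy (C), to find arbitrarily small boxes at
whose nonzero vertices the angle $\Theta$ has changed. All the terms on the right of
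\eqref{e.vertex} then vanish. Choose $e\ne0$ as follows.
\begin{itemize}
\item If $\xi$ and $\eta$ are parallel, take $e\perp\xi$. If $\xi^u\cdot e\ne0$, then $\xi^u$ and
$\eta^u$ are not parallel. In the balanced case this uses $\xi^u+\eta^u=\xi+\eta\ne0$.
\item Otherwise take $e=\nabla_\xi\Theta-\nabla_\eta\Theta$ in the balanced case and
$e=\nabla_\xi\Theta$ in the unbalanced case. The two gradients are independent, so $e\ne0$. The
angle changes by $(\xi^u-\xi)\cdot e+O(|u|^2)$.
\end{itemize}
Take a chart with rational $v$ for which $\xi$ and $\eta$ are generic and all the coefficients in
\eqref{e.first} are nonzero. On a small box in a suitable orthant we have
$(\xi^u-\xi)\cdot e\ge c|u|$, as required.

All types are thus null. This contradicts the choice of $\varphi_j$, and proves
Proposition~\ref{p.key} and Theorem~\ref{t.main}.\qed

\section{Necessity of the Smoothness Assumption}

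If $K$ is representable with constants $k$ and $C$, then for every $F\in C_c^\infty(\M)$
\begin{equation}\label{e.test}
|\la K,F\ra|\le C\sup_\omega\sum_{Q\in\D_\omega}\sup_{a_Q}|\la a_Q,F\ra| .
\end{equation}
The inner supremum is over blocks of complexity $k$ with integral zero. We show that
\eqref{e.test} fails for all $k$ and $C$. The constants below may depend on $k$.

\begin{proof}[Proof of Theorem~\ref{t.sharp}{\rm(i)}]
Let $\chi\in C_c^\infty(B(0,\frac14))$ be real, even and nonzero. For a unit vector $\xi$ put
$f_\xi(x)=\chi(x)\sin(N\xi\cdot x)$, which has mean zero. Integration by parts along the edges of a
cube $P\in\D_\omega$ gives, uniformly in $P$,
\[
\Bigl|\int_Pf_\xi\Bigr|\lesssim W(\xi):=\prod_l(1+N|\xi\cdot Re_l|)^{-1}.
\]
Let $\Xi$ be a maximal $1/N$-separated subset of the sphere. The mean of $W$ over $\Xi$ is
comparable to its mean over the sphere. Hence it is $O(N^{-d}\log^dN)$, uniformly in $R$.

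Let $F_N$ be the sum over $(\xi,\eta)\in\Xi^2$ of translates of $f_\xi(x-e_1)f_\eta(y)$. Here $x$
and $y$ are translated by the same vector. For $N=2,4,8,\dots$ we place all these translates at
mutual distance at least $10$. Put
\[
K=\sum_NN^{-2d}(\log N)^{2d+1}F_N .
\]
Then $\|K\|_s<\infty$ for every $s<2d$. The operator is bounded by Schur's test, and
$T1=T^*1=0$.

For large $N$ we have $\la K,F_N\ra\gtrsim|\Xi|^2N^{-2d}(\log N)^{2d+1}$. On the other hand, the
cubes $Q$ for which $Q\times Q$ meets the support of a given translate satisfy
$\sum|Q|^{-1}\lesssim1$. So for $F=F_N$ the right side of \eqref{e.test} is
$O(|\Xi|^2N^{-2d}(\log N)^{2d})$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sharp}{\rm(ii)}]
By Dirichlet's approximation theorem there are integers $1\le N_1<N_2<\cdots$ with
$|n^{iN_j}-1|\le4^{-j}$ for all positive integers $n\le j$. Put
\[
K(x)=\sum_j2^{-j}N_j^{-2}\,\frac{\cos(N_j\log|x|)}{|x|}.
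\]
This kernel has the stated regularity, and its integrals over intervals of $(0,\infty)$ are
uniformly bounded. By classical Calder\'on--Zygmund theory \cite[Ch.~VII]{S}, it is the kernel of a
bounded convolution operator. We have $|x|^3K''(x)=\mu(\log|x|)$, where $\mu$ is an absolutely
convergent trigonometric series. Its coefficient at the frequency $N_j$ has modulus at least
$2^{-j-1}$.

Fix $j\ge2^k$ and $\psi\in C_c^\infty(\R)$ with integral one. Test with $F=\partial_x\partial_yU$,
where
\[
U(x,y)=(x-y)^2\,|x-y|^{-iN_j}\,\psi\bigl(L^{-1}\log|x-y|\bigr)\,\psi(y/Y).
\]
Then $\la K,F\ra=-2Y\int\mu(u)e^{-iN_ju}\psi(u/L)\,du$. Hence $|\la K,F\ra|\ge2^{-j-1}YL$ for large
$L$.

For a block on an interval $I$ write
$\partial_x\partial_ya_I=\sum c_{\xi\eta}\delta_{(\xi,\eta)}$. Then $|c_{\xi\eta}|\le4/|I|$ and
\[
\sum c_{\xi\eta}(\xi-\eta)^2=-2\iint a_I=0 .
\]
Each nonzero distance $|\xi-\eta|$ equals $n2^{-k}|I|$ with $n\le j$. Therefore
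\[
U(\xi,\eta)=(\xi-\eta)^2\bigl(c_I+O(4^{-j}+L^{-1}+|I|/Y)\bigr),
\]
with $c_I$ depending only on $I$. It follows that
$|\la a_I,F\ra|\lesssim|I|(4^{-j}+L^{-1}+|I|/Y)$.

Only $O(L)$ scales contribute, and they lie in a range independent of $Y$. For large $Y$ each of
them contains $O(Y/|I|)$ relevant intervals. Divide \eqref{e.test} by $YL$, and let first
$Y\to\infty$ and then $L\to\infty$. We get $2^{-j}\lesssim4^{-j}$, which is false for large $j$.
\end{proof}

\begin{remark}
On the line, the complexity in Theorem~\ref{t.main} must tend to infinity as $s\downarrow2$. Fix
$k$ and put $c=2^{-k}$. Dirichlet's theorem gives a lacunary sequence $N_j$ with
$|n^{iN_j}-1|\lesssim N_j^{-c}$ for $n\le2^k$. Replace $2^{-j}$ by $N_j^{-c/2}$ in the last
example. Then $\|K\|_{2+c/4}<\infty$, and the same test rules out complexity $k$. So the appearance
of Diophantine approximation in Step 3 reflects a real obstruction.
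\end{remark}

\end{document}
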